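\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{restated}{Theorem \ref{main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{\vspace{-1cm}The Optimal Constant in the\\$\epsilon$-Dependent Park--Pham Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bell showed that if a hypergraph with edges of size at most $\ell$ is not $q$-small, then a random set of density $48q\log_2(\ell/\epsilon)$ contains an edge with probability more than $1-\epsilon$. We prove that density $(2+o(1))q\ln(\ell/\epsilon)$ is enough, and that the constant 2 in this statement is best possible. For fixed $\epsilon$, this improves the best known form of the Kahn--Kalai bound from about $3.995\,q\log_2\ell$ to $1.387\,q\log_2\ell$. The proof replaces the repeated halving of edges by a differential inequality for relative entropy.
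\end{abstract}

\section{Introduction}
How dense must a random set be before it contains one of a given list of structures? The first moment method gives a lower bound, and the Park--Pham Theorem says that the best bound of this kind is off by at most a logarithmic factor. The order of that factor is known, in terms of both the size of the structures and the allowed failure probability. This paper is about the constant in front of it.

Let $H$ be a hypergraph on a finite set $X$, and let $\up H$ be the family of subsets of $X$ that contain an edge of $H$. We call $H$ \underline{$\ell$-bounded} if its edges have size at most $\ell$, where always $\ell\ge1$. We say that $G$ \underline{undercovers} $H$ if $H\subseteq\up G$. The random set \underline{$X_p$} contains each element of $X$ independently with probability $p$.

\begin{definition}[\cite{KK}]
The \underline{weight} of $G$ is $w_q(G)=\sum_{R\in G}q^{|R|}$. The \underline{cost} $c_q(H)$ is the least weight of a hypergraph that undercovers $H$. For $q\in(0,1)$, $H$ is \underline{$q$-small} if $c_q(H)\le\frac12$.
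\end{definition}

Write $q(H)$ for the largest $q$ at which $H$ is $q$-small, $p_c(H)$ for the $p$ at which $\PP(X_p\in\up H)=\frac12$, and $\ell(H)$ for the largest edge size. Kahn and Kalai \cite{KK} conjectured that $p_c(H)=O(q(H)\log\ell(H))$. Park and Pham \cite{PP} proved this, following \cite{ALWZ,FKNP}. We will use the following explicit version.

\begin{theorem}[Park--Pham Theorem; \cite{PV}, Theorem 1]\label{pp}
Let $H$ be $\ell$-bounded and not $q$-small, and let $p=1-(1-q)^{4\lfloor\log_2(2\ell)\rfloor+7}$. Then $\PP(X_p\in\up H)>\frac12$.
\end{theorem}

Under the same hypothesis, Bell \cite{Bell} proved that $p=48q\log_2(\ell/\epsilon)$ gives success probability more than $1-\epsilon$, which is optimal up to the constant. Our main result determines that constant.

\begin{theorem}\label{main}
For every $\delta>0$ there is a constant $C=C(\delta)$ such that, whenever $H$ is $\ell$-bounded and not $q$-small and $p\in(0,1)$,
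\[\PP(X_p\notin\up H)\le C\ell\,(1-p)^{\frac1{(2+\delta)q}}.\]
In particular, if $\epsilon\in(0,1)$ and $p=(2+\delta)q\ln(C\ell/\epsilon)<1$, then $\PP(X_p\in\up H)>1-\epsilon$.
\end{theorem}

The number 2 cannot be replaced by anything smaller. Taking $\epsilon=\frac12$ gives
\begin{equation}\label{kk}
p_c(H)\le(2+o(1))\,q(H)\ln\ell(H)\qquad\text{as }\ell(H)\to\infty,
\end{equation}
where the best previous constant was about $5.76$. For this special case we do not determine the optimal constant, which lies between 1 and 2.

Under the stronger hypothesis of spreadness, the bound is fully explicit.

\begin{definition}[\cite{Tal}]
A probability measure $\nu$ on the edges of $H$ is \underline{$q$-spread} if $\nu(\{S:R\subseteq S\})\le q^{|R|}$ for every $R\subseteq X$.
\end{definition}

\begin{theorem}\label{spread}
Let $q>0$, and let $H$ be an $\ell$-bounded hypergraph that carries a $q$-spread probability measure. Then for every $p\in(0,1)$,
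\[\PP(X_p\notin\up H)\le2\ell\,(1-p)^{\frac1{2q}}.\]
\end{theorem}

Section 2 proves Theorem \ref{spread} and contains the main new idea. Section 3 deduces Theorem \ref{main}. Section 4 gives the lower bounds and compares our results with earlier ones.

\section{Proof of Theorem \ref{spread}}
It is convenient to measure density by time. Put $p(t)=1-e^{-qt}$, so that the union of independent copies of $X_{p(s)}$ and $X_{p(t)}$ is a copy of $X_{p(s+t)}$. Let $\mu_t$ be the law of $X_{p(t)}$. For $t>0$ and $R\subseteq z\subseteq X$ we have
\begin{equation}\label{swap}
q^{|R|}\mu_t(z\setminus R)=\lambda^{|R|}\mu_t(z),\qquad\text{where }\lambda=\lambda(t)=\frac{q}{e^{qt}-1}\le\frac1t.
\end{equation}
We abbreviate $z\cup\{x\}$ and $z\setminus\{x\}$ to $z+x$ and $z-x$. An element $x$ of a set $z\in\up H$ is \underline{pivotal} if $z-x\notin\up H$. Any edge inside $z$ contains all the pivotal elements, so there are at most $\ell$ of them.

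Let $D(P\|Q)=\EE_P\ln(dP/dQ)$ denote relative entropy. Recall that it does not increase when the same random map is applied to $P$ and $Q$, and that $D(P\|Q)\ge\ln(1/Q(A))$ if $P$ is supported on $A$. Finally, let
\[\phi(y)=y\ln y-y+1\qquad(y\ge0).\]
This function is convex and nonnegative, with $\phi(1)=0$ and $\phi(0)=\phi(e)=1$.

Park and Pham complete a random set $W$ to a member of $\up H$ by adding as few elements of an edge as possible. We will instead choose the added elements so that the completed set looks as much like $W$ as possible, while paying a random price for each of them.

Let $\nu$ be the spread measure. Take independently an edge $S\sim\nu$, a set $W\sim\mu_t$, and \underline{prices} $a_x$ for $x\in X$, each with density $2a$ on $[0,1]$. Write $a(R)=\sum_{x\in R}a_x$. A \underline{rule} at time $t$ is a random set $T$, which may depend on $(S,W,a)$ and on further randomness, such that
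\[T\subseteq S\setminus W\qquad\text{and}\qquad Z:=W\cup T\in\up H.\]
For example, $T=S\setminus W$ is a rule. Given a rule, set $f(z)=\PP(Z=z)/\mu_t(z)$, and define its \underline{energy} to be
\[\EE\ln f(Z)+\EE\,a(T).\]
Let $\En(t)$ be the infimum of the energy over all rules at time $t$. The first term of the energy is the relative entropy of a law supported on $\up H$, so
\begin{equation}\label{fail}
\PP(X_{p(t)}\notin\up H)\le-\ln\mu_t(\up H)\le\En(t).
\end{equation}

Our goal is to show that $\En'\le-\En/2$. The first ingredient is a weighted form of the Park--Pham double count \cite[Lemma 2.1]{PP}, carried out in a product measure as in \cite{PV}.

\begin{proposition}\label{count}
Let $T$ be a rule at time $t$. Suppose that numbers $s_x(z)\in[0,1]$, defined for $x\in z\in\up H$, satisfy $a_x\le s_x(Z)$ for all $x\in T$ almost surely. Then the energy of $T$ is at most
\[\EE\sum_{x\in Z}\ln\left(1+2\lambda\,\phi\big(e^{s_x(Z)}\big)\right).\]
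\end{proposition}
\begin{proof}
Fix $z\in\up H$ and $R\subseteq z$. On the event that $Z=z$ and $T=R$, we have $W=z\setminus R$, $R\subseteq S$, and $a_x\le s_x(z)$ for all $x\in R$. Note that $\int_0^s2ae^a\,da=2\phi(e^s)$. Independence, spreadness and \eqref{swap} now give
\begin{align*}
\EE\left[e^{a(T)}\mathbf 1_{Z=z}\right]&\le\sum_{R\subseteq z}\mu_t(z\setminus R)\,q^{|R|}\prod_{x\in R}2\phi\big(e^{s_x(z)}\big)\\
&=\mu_t(z)\prod_{x\in z}\left(1+2\lambda\,\phi\big(e^{s_x(z)}\big)\right).
\end{align*}
If $f(z)>0$, then by Jensen's inequality the left side is at least $\mu_t(z)f(z)\exp(\EE[a(T)\mid Z=z])$. Divide by $\mu_t(z)$, take logarithms, and average over $z$ with the law of $Z$.
\end{proof}

The second ingredient describes a rule of least energy. For $x\in z$ with $f(z)>0$, write $\rho_x(z)=f(z-x)/f(z)$.

\begin{lemma}\label{best}
For each $t>0$ some rule has energy $\En(t)$. For such a rule,
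\begin{enumerate}
\item[(a)] $f(z)>0$ for every $z\in\up H$;
\item[(b)] almost surely, every $x\in T$ is pivotal in $Z$ or satisfies $a_x\le\ln\rho_x(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A rule is specified by the conditional probabilities $\PP(T=R\mid S,W,a)$. These are finitely many $[0,1]$-valued functions of $a$ subject to closed linear constraints, so they range over a weakly compact subset of an $L^2$ space. The law of $Z$ and $\EE\,a(T)$ are continuous linear functions of them. Hence the infimum is attained.

Let $A$ be an event of positive probability on which $Z=z$ and on which some $T'\subseteq T$ has $W\cup T'=z'$, for fixed distinct $z,z'\in\up H$. Modify the rule by using $T'$ with probability $\eta$ whenever $A$ occurs. This moves mass $\eta\PP(A)$ from $z$ to $z'$. As $\eta\to0$, the energy changes by
\[\begin{cases}\eta\,\EE\left[\big(\ln f(z')-\ln f(z)-a(T\setminus T')\big)\mathbf 1_A\right]+o(\eta)&\text{if }f(z')>0,\\ \PP(A)\,\eta\ln\eta+O(\eta)&\text{if }f(z')=0.\end{cases}\]
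For a rule of least energy, this change cannot be negative.

If $f(z')=0$ for some $z'\in\up H$, then $A=\{W=z',Z=z\}$ has positive probability for some $z\ne z'$, and $T'=\emptyset$ gives a negative change. This proves (a). If (b) fails, then $A=\{Z=z,\ x\in T,\ a_x>\ln\rho_x(z)\}$ has positive probability for some $z$ and $x$ with $z-x\in\up H$, and $T'=T-x$ gives a negative change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
We first bound $\En(1)$. Let $T$ be an inclusion-minimal subset of $S\setminus W$ with $W\cup T\in\up H$. Every element of $T$ is then pivotal in $Z$. Apply Proposition \ref{count} with $s_x(z)=1$ for pivotal $x$ and $s_x(z)=0$ otherwise. Since $\lambda(1)\le1$, we get $\En(1)\le\ell\ln3$.

Now fix $t>0$ and a rule of least energy at time $t$. If $x$ is pivotal in $z$, put $s_x(z)=1$. In this case $\rho_x(z)=0$, so $\phi(e^{s_x(z)})=1=\phi(\rho_x(z))$. If $x$ is not pivotal, let $s_x(z)$ be the point of $[0,1]$ nearest to $\ln\rho_x(z)$. In this case $\phi(e^{s_x(z)})\le\phi(\rho_x(z))$, because $\phi$ is nonnegative, vanishes at 1 and increases on $[1,\infty)$. By Lemma \ref{best}(b), Proposition \ref{count} applies to these numbers, and it yields
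\begin{equation}\label{upper}
\En(t)\le2\lambda\,\EE\sum_{x\in Z}\phi(\rho_x(Z)).
\end{equation}

Next, for $h\ge0$ take an independent $Y\sim\mu_h$ and replace $W$ by $W\cup Y$. Then $T\setminus Y$ is a rule at time $t+h$. Its completed set is $Z\cup Y$, and its total price is at most $a(T)$. Let $P_h$ be the law of $Z\cup Y$, and let $d(h)=D(P_h\|\mu_{t+h})$. We have
\begin{equation}\label{step}
\En(t+h)\le\En(t)+d(h)-d(0).
\end{equation}
Adding $Y$ maps $\mu_t$ to $\mu_{t+h}$, so $d(h)\le d(0)$. Thus $\En$ is nonincreasing.

By Lemma \ref{best}(a), each $P_h$ has support exactly $\up H$, so $d$ has a right derivative at 0, equal to
\[\sum_{z\in\up H}\ln f(z)\,\partial_hP_h(z)\big|_{h=0}-\sum_zf(z)\,\partial_t\mu_t(z).\]
Both $P_h$ and $\mu_{t+h}$ evolve by adding each missing element at rate $q$. Therefore, with the convention that the logarithmic term vanishes when $f(z)=0$,
\begin{align*}
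d'(0)&=q\sum_z\sum_{x\notin z}\mu_t(z)\left(f(z)\ln\frac{f(z+x)}{f(z)}-f(z+x)+f(z)\right)\\
&=-q\sum_{z\in\up H}\sum_{x\in z}\mu_t(z-x)f(z)\,\phi(\rho_x(z))\\
&=-\lambda\,\EE\sum_{x\in Z}\phi(\rho_x(Z)).
\end{align*}
The last equality is \eqref{swap}. Comparing with \eqref{upper} gives $d'(0)\le-\En(t)/2$. By \eqref{step}, $\En'(t)\le-\En(t)/2$ wherever the derivative exists.

Suppose that $t\ge1$ and $\En(t)>0$. Since $\ln\En$ is nonincreasing on $[1,t]$, it is differentiable almost everywhere there, and $\ln\En(t)-\ln\En(1)\le\int_1^t(\ln\En)'\le-(t-1)/2$. So for all $t\ge1$,
\[\En(t)\le\sqrt e\,(\ln3)\,\ell e^{-t/2}\le2\ell e^{-t/2}.\]
By \eqref{fail}, the failure probability is at most $2\ell e^{-t/2}=2\ell(1-p(t))^{1/(2q)}$. For $t<1$ this bound exceeds 1.
\end{proof}

\section{Proof of Theorem \ref{main}}
We now pass from spread hypergraphs to all hypergraphs that are not $q$-small.

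\begin{restated}
For every $\delta>0$ there is a constant $C=C(\delta)$ such that, whenever $H$ is $\ell$-bounded and not $q$-small and $p\in(0,1)$, we have $\PP(X_p\notin\up H)\le C\ell(1-p)^{1/((2+\delta)q)}$.
\end{restated}

A hypergraph that is not $q$-small need not carry a $q$-spread measure, and we cannot afford to lose a constant factor in $q$. We will show that, after a little sprinkling, nearly all of the cost comes from a family of short sets whose links are almost $q$-spread. The random set first finds one of these short sets and then completes it by Theorem \ref{spread}. Here the \underline{link} of $R$ is $H_R=\{S\setminus R:R\subseteq S\in H\}$.

The first step combines standard randomized rounding with the usual choice of a set that most violates spreadness, as in \cite{ALWZ}.

\begin{proposition}\label{cores}
Let $\eta\in(0,1)$ and $M\ge1$, and suppose that $w_q(H)\le M$. Put $m=\ln(2M/\eta)$ and $r=\lceil\ln(2m/\eta)/\ln(1+\eta)\rceil$. Let $G$ consist of all sets $R$ with $|R|\le r$ for which $H_R$ carries a $(1+\eta)q$-spread probability measure. Then $c_q(G)\ge c_q(H)-\eta$.
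\end{proposition}
\begin{proof}
Let $F=H\setminus\up G$. Since $c_q(H)\le c_q(G)+c_q(F)$, it is enough to rule out $c_q(F)>\eta$. Suppose that this inequality holds.

Choose $g:2^X\to[0,\infty)$ to minimize $v=\sum_Rg(R)q^{|R|}$, subject to $\sum_{R\subseteq S}g(R)\ge1$ for all $S\in F$. Select each $R$ independently with probability $1-e^{-mg(R)}$. A given $S\in F$ contains no selected set with probability at most $e^{-m}$. The selected sets, together with all such $S$, undercover $F$. Their expected weight is at most $mv+Me^{-m}=mv+\eta/2$, so $v>\eta/(2m)$.

By linear programming duality, $F$ carries a probability measure $\nu$ such that $\nu(\{S:R\subseteq S\})\le q^{|R|}/v$ for every $R$. Choose $R$ to maximize
\[\frac{\nu(\{S:R\subseteq S\})}{((1+\eta)q)^{|R|}}.\]
The empty set shows that the maximum is at least 1. Hence $(1+\eta)^{|R|}\le1/v<2m/\eta$, and so $|R|\le r$. By maximality, the law of $S\setminus R$ given $R\subseteq S$ is $(1+\eta)q$-spread. Thus $R\in G$. But $R$ lies in an edge of $F$, a contradiction.
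\end{proof}

The second step shows that for short edges the failure probability decays at a rate given by the cost. We condition on failure and follow the relative entropy through time. This is in the spirit of the approach of Kozma and Samotij \cite{KS} to lower tails.

\begin{proposition}\label{tail}
Let $0<\eta<c\le1$, and let $G$ be $r$-bounded with $c_q(G)\ge c$. For all $t\ge0$,
\[\PP(X_{p(t)}\notin\up G)\le\exp\left(A\ln^2(2r)-(c-\eta)t\right),\]
where $A>0$ depends only on $\eta$.
\end{proposition}
\begin{proof}
Let $N_s(x)$, for $x\in X$, be independent Poisson processes of rate $q$, and let $W_s=\supp N_s$, so that $W_s\sim\mu_s$. Let $F$ be the event that $W_t\notin\up G$. We may assume that $u=\PP(F)>0$. Write $\tilde\PP$ and $\tilde\EE$ for probability and expectation conditioned on $F$. For $0\le s\le t$, define
\[u_s(w)=\PP\big(w\cup X_{p(t-s)}\notin\up G\big),\qquad\theta_x(s)=\frac{u_s(W_s+x)}{u_s(W_s)}\in[0,1],\]
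\[I(s)=\tilde\EE\ln\frac{u_s(W_s)}u,\qquad K(s)=q\sum_{x\in X}\phi(\theta_x(s)),\qquad k(s)=\tilde\EE K(s).\]
Note that $u_s(w)>0$ exactly when $w\notin\up G$, and that $I(0)=0$ and $I(t)=\ln(1/u)$.

We have $uI(s)=\EE[u_s(W_s)\ln u_s(W_s)]-u\ln u$ and $\partial_su_s(w)=-q\sum_x(u_s(w+x)-u_s(w))$. Differentiating gives
\[uI'(s)=q\,\EE\sum_xu_s(W_s)\phi(\theta_x(s))=uk(s).\]
Moreover, $\theta_x(s)$ is the $\tilde\PP$-probability that $W_t+x\notin\up G$ given the processes up to time $s$. It is therefore a $\tilde\PP$-martingale, and as $\phi$ is convex, $k$ is nondecreasing. We will show that $k$ soon exceeds $c-\eta$.

Choose $\gamma\in(0,1)$ with $\phi(\gamma)=1-\eta/4$, and put
\[j=4\lfloor\log_2(2r)\rfloor+7,\qquad L=\frac{8j}{\eta\gamma}.\]
Fix $s\le t-L$, condition on $W_s=w\notin\up G$, and write $\theta_x=\theta_x(s)$. Let $Y=N_{s+L}-N_s$. Its law $Q$ under $\PP$ consists of independent Poisson variables of mean $Lq$. Its law $P$ under $\tilde\PP$ has density $u_{s+L}(w\cup\supp Y)/u_s(w)$ with respect to $Q$. The Poisson identity $\EE_Q[Y_xg(Y)]=Lq\,\EE_Qg(Y+\mathbf 1_x)$ shows that $\EE_PY_x=Lq\theta_x$.

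Let $Q_\theta$ be the law of independent Poisson variables with these means $Lq\theta_x$. Then
\[\EE_P\ln\frac{dQ_\theta}{dQ}=\EE_P\sum_x\big(Y_x\ln\theta_x+Lq(1-\theta_x)\big)=LK(s),\]
where $Y_x=0$ almost surely if $\theta_x=0$. Hence $D(P\|Q)=LK(s)+D(P\|Q_\theta)$. Averaging over $W_s$, we obtain
\begin{equation}\label{gain}
Lk(s+L)\ge I(s+L)-I(s)=Lk(s)+\tilde\EE\,D(P\|Q_\theta).
\end{equation}

We claim that $D(P\|Q_\theta)\ge\ln2$ whenever $K(s)\le c-\eta/2$. Let $B=\{x:\theta_x\le\gamma\}$. Since $\phi$ decreases on $[0,1]$,
\[q|B|\le\frac{c-\eta/2}{1-\eta/4}\le c-\frac\eta4.\]
The edges of $G$ that meet $B$ are undercovered by the singletons of $B$. So the remaining edges form a hypergraph $G'$ with $c_q(G')\ge\eta/4$. Put $q'=4q/\eta$. Passing from $q$ to $q'$ multiplies the weight of each nonempty set by at least $4/\eta$, while the empty set has weight 1. Thus $c_{q'}(G')\ge1$.

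Under $Q_\theta$, the elements outside $B$ lie in $\supp Y$ independently, each with probability at least $1-e^{-Lq\gamma}=1-e^{-2q'j}$. If $q'\le\frac12$, this is at least $1-(1-q')^j$, and Theorem \ref{pp} shows that $\supp Y$ contains an edge of $G'$ with probability at least $\frac12$. If $q'>\frac12$, it is at least $1-e^{-j}\ge1-\frac1{2r}$, and any one edge of $G'$ gives the same conclusion. Under $P$, on the other hand, $\supp Y$ never contains an edge of $G$. This proves the claim.

If $k(s)\le c-\eta$, then $\tilde\PP(K(s)\le c-\eta/2)\ge\eta/2$ by Markov's inequality. The claim and \eqref{gain} then give $k(s+L)\ge k(s)+\eta/(3L)$. It follows that $k(s)\ge c-\eta$ for all $s\in[s_0,t]$, where $s_0=\lceil3L/\eta\rceil L=O_\eta(\ln^2(2r))$. Therefore $\ln(1/u)=\int_0^tk(s)\,ds\ge(c-\eta)(t-s_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\eta\in(0,\frac16)$ by $\frac12-3\eta=\frac1{2+\delta}$, and let $\beta=\frac12-2\eta$. We will show that for every integer $n\ge1$,
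\begin{equation}\label{goal}
\PP(X_{p(n+1)}\notin\up H)=O_\eta\big(\ell e^{-(\beta-\eta)n}\big).
\end{equation}
This suffices, since $\beta-\eta=\frac1{2+\delta}$ and rounding the time down costs only a constant factor. We may assume that $\ell\le e^n$, as otherwise \eqref{goal} is trivial. Write $X_{p(n+1)}=V_0\cup\dots\cup V_n$, where the $V_i$ are independent with law $\mu_1$.

We use $V_0$ to control the total weight. Let $H'$ consist of the inclusion-minimal members of $\{S\setminus V_0:S\in H\}$. It is $\ell$-bounded and undercovers $H$, so $c_q(H')>\frac12$. Any set containing $V_0$ and an edge of $H'$ belongs to $\up H$. If $T\in H'$, then by minimality every element of $T$ is pivotal in $V_0\cup T$. Grouping the pairs $(V_0,T)$ by their union and using \eqref{swap}, as in \cite{PP,PV}, we get
\[\EE\,w_q(H')\le\sum_{z\in\up H}\mu_1(z)\,(1+\lambda(1))^\ell\le2^\ell.\]
So, except with probability at most $e^{-n}$, we have $w_q(H')\le M:=2^\ell e^n$. Fix such a $V_0$.

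Apply Proposition \ref{cores} to $H'$. It gives an $r$-bounded hypergraph $G$ with $c_q(G)\ge\frac12-\eta$, where $r=O_\eta(\ln(\ell+n))=O_\eta(n)$. Let $J$ be the least $i\in\{0,\dots,n\}$ such that $V_1\cup\dots\cup V_i\in\up G$, and let $J=n+1$ if there is none. By Proposition \ref{tail},
\[\PP(J\ge i)\le be^{-\beta(i-1)}\quad\text{for }0\le i\le n+1,\qquad\text{where }b=\exp(A\ln^2(2r)).\]

Suppose that $J=i\le n$. Condition on $V_1,\dots,V_i$ and choose $R\in G$ inside their union. The link $H'_R$ is $\ell$-bounded and carries a $(1+\eta)q$-spread measure. By Theorem \ref{spread}, the probability that $V_{i+1}\cup\dots\cup V_n$ contains no edge of this link is at most
\[2\ell\exp\left(-\frac{n-i}{2(1+\eta)}\right)\le2\ell e^{-\beta(n-i)}.\]
This bound holds trivially for $i=n$. If an edge of the link is present, then $X_{p(n+1)}\in\up H$. Altogether, the failure probability is at most
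\[e^{-n}+be^{-\beta n}+\sum_{i=0}^nbe^{-\beta(i-1)}\cdot2\ell e^{-\beta(n-i)}=O\big(nb\,\ell e^{-\beta n}\big).\]
Finally, $nb=\exp(O_\eta(\ln^2(2n)))=O_\eta(e^{\eta n})$, which proves \eqref{goal}. The second statement of the theorem follows from $1-p<e^{-p}$.
\end{proof}

\section{Why the Constant in Theorem \ref{main} is Optimal}
We first compare Theorem \ref{main} with what was known. In natural logarithms, Bell's constant \cite{Bell} is $48/\ln2\approx69.2$. For $\epsilon=\frac12$, Bell also proved $p_c(H)\le8q(H)\log_2(2\ell(H))$. Park and Vondr\'ak \cite{PV} obtained $4q(H)\log_2(7\ell(H))$, and Tran and Vu \cite{TV} obtained the asymptotic constant $3.998$ in base 2. An improvement to $3.995$, due to Pham, is reported in \cite{PV}, where the authors remark that going significantly below 4 seems to require a new idea. In the same units, \eqref{kk} has constant $2\ln2<1.387$. Our $C(\delta)$ is large, so the explicit bounds remain better for small $\ell$. Like the results of \cite{PR,PV}, Theorem \ref{main} stays meaningful when $p$ is close to 1.

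As a rate of convergence in $\ell$, the theorem reads as follows.

\begin{corollary}
Fix $\alpha,\delta>0$. If $H$ is $\ell$-bounded and not $q$-small, and $p=(2+\delta)(1+\alpha)q\ln\ell<1$, then $\PP(X_p\in\up H)\ge1-C(\delta)\ell^{-\alpha}$.
\end{corollary}
\begin{proof}
Use $1-p\le e^{-p}$ in Theorem \ref{main}.
\end{proof}

For spread hypergraphs, a bound of order $q\log(\ell/\epsilon)$ is due to Rao \cite{Rao}. Theorem \ref{spread} shows that $p=2q\ln(2\ell/\epsilon)$ is enough. Entropy and planted sets have been used for the spread lemma before \cite{Tao,MNSZ}, in arguments that shrink the edges in rounds. The new features here are the choice of a rule of least energy and the random prices, which let us use all of the random set at once.

Two recent developments are related but are not used here. Fang and Wang \cite{FW}, building on Li \cite{Li}, showed that a thinned spread set is stochastically dominated by a product measure. The fraction of elements they discard is of order $q/p$, rather than exponentially small in $p/q$. A preprint of OpenAI \cite{OAI} shows that the expectation threshold and its fractional version agree up to a universal factor. That factor would multiply our constant, which is why Section 3 argues directly.

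The following standard examples give the lower bounds.

\begin{proposition}\label{lower}
\begin{enumerate}
\item[(a)] For any constants $K<2$ and $C\ge1$ and any $\ell\ge1$, there are $\epsilon,q\in(0,1)$ and an $\ell$-bounded $H$ that is not $q$-small, such that $p=Kq\ln(C\ell/\epsilon)<1$ has $\PP(X_p\notin\up H)>\epsilon$.
\item[(b)] For each $\ell\ge2$ there is an $\ell$-bounded $H$ that carries a $q$-spread measure with $q=1/\ell$, and is not $q$-small, such that $\PP(X_p\in\up H)\to0$ as $\ell\to\infty$ when $p=Kq\ln\ell$ with $K<1$ fixed.
\end{enumerate}
Here $K>0$ in both parts.
\end{proposition}
\begin{proof}
(a) Let $H$ consist of $N=\lfloor\frac1{2q}\rfloor+1$ singletons. A hypergraph undercovering $H$ contains the empty set or all $N$ singletons, so $H$ is not $q$-small. For fixed $\epsilon$, the failure probability $(1-p)^N$ tends to $(\epsilon/(C\ell))^{K/2}$ as $q\to0$. This exceeds $\epsilon$ when $\epsilon$ is small enough.

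(b) Let $H$ consist of all transversals of $\ell$ disjoint blocks of size $\ell$. The uniform measure $\nu$ on $H$ is $q$-spread. If $G$ undercovers $H$, then $1\le\sum_{R\in G}\nu(\{S:R\subseteq S\})\le w_q(G)$, so $H$ is not $q$-small. The success probability is $(1-(1-p)^\ell)^\ell\le\exp(-\ell^{1-K+o(1)})$.
\end{proof}

Part (a) shows that 2 is the optimal asymptotic constant in a bound of Bell's form $Kq\ln(\ell/\epsilon)$. That example lets $\epsilon$ tend to 0 and relies on the $\frac12$ in the definition of $q$-small. It does not show that 2 is needed in \eqref{kk} or in Theorem \ref{spread}, where part (b) gives only the lower bound 1. We expect that
\[p_c(H)\le(1+o(1))\,q(H)\ln\ell(H),\]
but we have not been able to prove it. In our argument the remaining factor is $\EE e^{a_x}=2$, the cost of the prices in Proposition \ref{count}.

\end{document}
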